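\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\del}{\partial}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\subsect}[1]{\par\medskip\noindent{\it #1}\par\nopagebreak\smallskip}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\large\bf Determining all covariant probability densities\\ for the Klein--Gordon equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
The conventional Klein--Gordon density can be negative even for a state of
positive energy. We determine every rule for position probabilities that is
positive, Poincar\'e covariant and locally conserved for all such states.
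The existence of a current is derived rather than assumed. The rules
correspond one-to-one to the symmetric probability measures on the real
line, and each is given by an explicit sum of squares. For broad
wave-packets the familiar density $\psi^*\psi$ is recovered, with an error
bound that holds at all times. Every rule obeys the sharp uncertainty
relation $(\Delta x)^2>9\hbar^2/4(\Delta p)^2+\frac32(\hbar/mc)^2$. Under
every rule, the probability of finding the particle in a given bounded
region is bounded away from unity. This answers an open question on the
localisation of spinless particles.

\sect{1. Introduction}

A free particle of mass $m$ and spin zero obeys the equation of Klein and
Gordon (KG)~\cite{kg}. In units with $\hbar=c=m=1$ it reads
$\del^2\psi/\del t^2=(\nabla^2-1)\psi$, and its positive-energy solutions are
\begin{equation}
\psi=\F[E^{-1/2}\varphi],\qquad
\F[a](x)=(2\pi)^{-3/2}\int a(k)\,e^{-ik\cdot x}\,d^3k .
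\label{psi}
\end{equation}
Here $k=(E_k,\vv k)$, $E_k=\sqrt{1+\vv k^2}$ and
$k\cdot x=E_kt-\vv k\cdot\vv x$. A state is a function $\varphi$ with
$\int|\varphi|^2d^3k=1$, and $\psi$ transforms as a scalar. We call a state
{\it regular} if $\varphi$ is continuous and of compact support. We write
$\vv v=\vv k/E_k$ and $\av{a}=\int a|\varphi|^2d^3k$.

The equation does not say where the particle is likely to be found.
Bussey~\cite{bussey} showed that for a broad wave-packet the conventional
density and current, once divided by the Lorentz factor, reduce to
$\psi^*\psi$ and the group velocity times $\psi^*\psi$. For a wide spread of
energies the amendment is unavailable and the conventional density can be
negative. He left this case unresolved, and suggested that the current might
not be fundamental.

Our aim is to treat all positive-energy states of one free particle.
Examples of positive covariant densities have been known since 1967, so the
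task is to find all of them and to learn what they have in common. The
classification is Result A, proved in sections 3 and 4. Its consequences for
wave-packets are Results B, C and D in section 5.

\sect{2. Outstanding difficulties with the probability density}

\subsect{(i) Densities that depend on a frame}

The Newton--Wigner density $\rho_{\rm NW}=|\F[\varphi]|^2$ is
positive~\cite{nw}, but it is not the time component of a four-vector and it
spreads faster than light~\cite{heg}. Terno and Moretti obtained densities
with causal time evolution from the energy-momentum
tensor~\cite{terno,moretti}. The associated currents depend on a chosen
timelike direction.

\subsect{(ii) The form factor question}

Gerlach, Gromes and Petzold~\cite{ggp} considered the covariant conserved
currents
\begin{equation}
J^\alpha(x)=\frac1{(2\pi)^3}\iint\frac{(k+p)^\alpha}{2\sqrt{E_kE_p}}\,g(r)\,
\varphi^*(k)\varphi(p)\,e^{i(k-p)\cdot x}\,d^3k\,d^3p ,
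\label{J}
\end{equation}
where $r\ge0$ is the relative rapidity, $\cosh r=k\cdot p$, and $g(0)=1$.
We write $J=(\rho,\vv j)$. The conventional current has $g=1$. From their
work and that of Henning and Wolf~\cite{hw}, $\rho$ is non-negative for
\begin{equation}
g(r)=\cosh^{-3-\nu}(r/2),\qquad \nu\ge0 .
\label{family}
\end{equation}

The closest earlier work is that of Castrigiano~\cite{cas}, who calls the
admissible kernels ``causal kernels''. He found all of them in one space
dimension. In three dimensions he showed that $g$ must be a positive-definite
kernel and that $|g|\le\cosh^{-3}(r/2)$. Such currents have since been used
to assign probabilities on null planes~\cite{cas2}, on curved Cauchy
surfaces~\cite{dm} and on general achronal sets~\cite{cdm}. To our knowledge,
the admissible $g$ have not been determined in three dimensions, nor has it
been shown that covariant probabilities on such surfaces must come from a
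current.

\subsect{(iii) The confinement question}

A positive-energy Dirac electron can be prepared inside any ball with
probability as close to unity as desired. A localisation with this property
is called {\it separated}. Whether the causal localisations of a spinless
particle are separated was left open in~\cite[sec.~18]{cas}, and was still
listed as unknown in July 2026~\cite[sec.~1]{cdm2}.

\subsect{(iv) What is required of a probability rule}

A {\it rule} assigns an operator $T(B)$ to each Borel subset $B$ of each
spacelike hyperplane. Its expectation value $P(B)$ is the probability of
finding the particle in $B$. We call a rule {\it admissible} if it has three
properties.
\begin{itemize}
\item[(a)] On each hyperplane $T$ is positive and countably additive, with
total equal to the identity.
\item[(b)] $P(B)$ is unchanged when a proper orthochronous Poincar\'e
transformation is applied to both the state and $B$.
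\item[(c)] For each four-dimensional simplex whose five faces are spacelike,
the probabilities of the past faces and those of the future faces have the
same sum.
\end{itemize}

Property (c) is local conservation. It holds whenever the total probability
is unity on every piecewise flat spacelike surface extending over all space.
Indeed, the simplex has the form $t_-(\vv x)\le t\le t_+(\vv x)$, where $t_-$
is a maximum and $t_+$ a minimum of affine functions. The surfaces $t=t_-$
and $t=\max(t_-,t_+)$ then differ only by the exchange of the past faces for
the future ones. In particular, every covariant achronal localisation in the
sense of~\cite{cdm,cdm2} restricts to an admissible rule.

\sect{3. The case of light-like streams}

We first construct a family of rules. Let $n=(1,\vv n)$ with $|\vv n|=1$.
Let $\mu$ be a probability measure on the real line, symmetric under
$\lambda\to-\lambda$, and let $\chi(s)=\int e^{i\lambda s}d\mu(\lambda)$ be its
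characteristic function, which is real and even. Define
\begin{equation}
\eta_k(\vv n,\lambda)=E_k^{-1/2}(n\cdot k)^{-3/2+i\lambda},\qquad
\Psi(x;\vv n,\lambda)=\F[\varphi\,\eta(\vv n,\lambda)](x).
\end{equation}
Thus $\Psi=(i\,n\cdot\del)^{-3/2+i\lambda}\psi$ is again a solution of the KG
equation. We let each such solution carry a stream in the direction $n$:
\begin{equation}
J^\alpha(x)=\int d\mu(\lambda)\int\frac{d\Omega_{\vv n}}{4\pi}\;
n^\alpha\,|\Psi(x;\vv n,\lambda)|^2 .
\label{streams}
\end{equation}
Evidently $\rho\ge|\vv j|$. For a regular state, expanding the square gives
(\ref{J}) with $\frac12(k+p)^\alpha g$ replaced by
\[
I^\alpha(k,p)=\int\frac{d\Omega_{\vv n}}{4\pi}\,
\frac{n^\alpha}{(n\cdot k)^{3/2}(n\cdot p)^{3/2}}\;
\chi\Big(\ln\frac{n\cdot p}{n\cdot k}\Big).
\]
A Lorentz transformation sends $n$ to $\ell\,(1,\vv n')$ for some $\ell>0$,
with $d\Omega'=\ell^{-2}d\Omega$. The integrand is homogeneous of degree $-2$
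in $n$, so $I^\alpha$ is a four-vector.

We may therefore evaluate it at the pair
\begin{equation}
k_r=(C,0,0,S),\quad p_r=(C,0,0,-S),\qquad C=\cosh\frac r2,\quad S=\sinh\frac r2 .
\label{breit}
\end{equation}
The components $I^1$ and $I^2$ vanish by axial symmetry, and $I^3$ vanishes
because $\chi$ is even. With $z=n^3$ and the substitution
$\tanh(s/2)=zS/C$,
\[
I^0=\int_0^1\frac{dz}{(C^2-S^2z^2)^{3/2}}\,\chi\Big(\ln\frac{C+Sz}{C-Sz}\Big)
=\frac1{2SC^2}\int_0^r\cosh\frac s2\;\chi(s)\,ds .
\]
Hence $I^\alpha=\frac12(k+p)^\alpha g(r)$ in every frame, where
\begin{equation}
g(r)=\frac1{\sinh r\,\cosh^2(r/2)}\int_0^r\cosh\frac s2\;\chi(s)\,ds,
\qquad g(0)=1 .
\label{g}
\end{equation}
The current (\ref{streams}) is thus covariant, and it is conserved since
$(k-p)\cdot(k+p)=0$. From $|\chi|\le1$ we also have
\begin{equation}
|g(r)|\le\cosh^{-3}(r/2).
\label{bound}
\end{equation}

Regard $\eta_k$ as a vector in $L^2(d\mu\,d\Omega/4\pi)$. The calculation
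shows that
\begin{equation}
(\eta_k,\eta_p)=K(k,p)\equiv\frac{E_k+E_p}{2\sqrt{E_kE_p}}\,g(r),\qquad
\|\eta_k\|=1,\qquad(\eta_k,\vv n\,\eta_k)=\vv v .
\label{K}
\end{equation}
By Plancherel's theorem, $\rho=\|\F[\varphi\eta]\|^2$ is then defined for
every state and has unit integral. Taking $P(B)$ to be the flux of $J$
through $B$ gives (a) and (b). Gauss's theorem gives (c) for regular states,
and hence for all states by continuity. Each $\mu$ therefore defines an
admissible rule.

\sect{4. The general case}

Now let $T$ be any admissible rule. We show in three steps that it is one of
those just constructed.

\subsect{(i) There is a current}

We use one structural result~\cite[(6.1) and Theorem (11)]{cas}. A Euclidean
covariant rule on the hyperplane $t=0$ that obeys (a) has, for regular
states, the density
\begin{equation}
(2\pi)^{-3}\iint K(k,p)\,\varphi^*(k)\varphi(p)\,e^{i(k-p)\cdot x}\,d^3k\,d^3p ,
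\label{pol}
\end{equation}
where $K$ is some measurable positive-definite kernel with unit diagonal. In
particular $|K|\le1$.

By (b), the same formula holds at all times. Boosting it gives, for each
future timelike unit vector $N$, the density $\rho_N(x)$ per unit proper
volume on the hyperplanes normal to $N$. This is smooth in $x$ and has a
locally bounded kernel. Put $\rho_{sN}=s\rho_N$ for $s>0$.

We now adapt Cauchy's tetrahedron argument from continuum mechanics. Take a
basis $N_1,\dots,N_4$ of future timelike vectors with sum $N_0$, and consider
the simplex of points $x'$ with
\[
N_i\cdot(x'-x)\le0\quad(i=1,\dots,4),\qquad N_0\cdot(x'-x)\ge-\epsilon .
\]
It has four future faces and one past face. Gauss's theorem for constant
vector fields shows that their proper volumes are
$A\epsilon^3\sqrt{N_i\cdot N_i}$, with the same $A$ for $i=0,\dots,4$.
Dividing (c) by $A\epsilon^3$ and letting $\epsilon\to0$ gives
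\[
\rho_{N_0}(x)=\rho_{N_1}(x)+\dots+\rho_{N_4}(x).
\]
The $N_i$ may be rescaled independently, so $\rho_N$ is linear in $N$ on the
open cone that they span. These cones cover the connected set of future
timelike vectors. Hence $\rho_N=N\cdot J$ for a single field $J$.

This field is a linear combination of four of the $\rho_N$. It is therefore
smooth, with a locally bounded kernel that we write as
$(E_kE_p)^{-1/2}I^\alpha(k,p)$. It is covariant by (b), and $\del\cdot J=0$ by
(c) and Gauss's theorem.

\subsect{(ii) The current has a continuous form factor}

A kernel is fixed almost everywhere (a.e.) by its quadratic form. Thus
$(k-p)\cdot I=0$ a.e., and $I(\Lambda k,\Lambda p)=\Lambda I(k,p)$ a.e.\ for
each Lorentz transformation $\Lambda$.

Every pair of momenta has the form $(\Lambda k_r,\Lambda p_r)$, with $k_r,p_r$
as in (\ref{breit}). The function $\Lambda^{-1}I(\Lambda k_r,\Lambda p_r)$ of
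$(\Lambda,r)$ is a.e.\ unchanged by each left translation of $\Lambda$. By
Fubini's theorem it is a.e.\ a function $V(r)$ of $r$ alone. Right translation
by rotations about the third axis gives $V^1=V^2=0$, and conservation gives
$V^3=0$. So $J$ has the form (\ref{J}) with a measurable $g$. Comparison with
(\ref{pol}) shows that $g$ is real and $|g|\le1$.

The kernel $(E_k+E_p)g$ has a non-negative quadratic form. So does $g$
itself, because
\[
(E_k+E_p)^{-1}=\int_0^\infty e^{-sE_k}e^{-sE_p}\,ds .
\]
Thus $g$ defines a bounded measurable function of positive type on the
Lorentz group. On a locally compact group, such a function agrees a.e.\ with
a continuous one~\cite[sec.~3.3]{folland}, and we may take $g$ to be
continuous. As $\epsilon\to0$, the integral
$\int\rho\,e^{-\epsilon\vv x^2}d^3x$ then tends to $g(0)$, so $g(0)=1$ by (a).

Finally, $N\cdot J\ge0$ for all regular states and all future timelike $N$.
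Letting $N$ tend to $n=(1,0,0,1)$ shows, as also noted in~\cite{cas2}, that
\begin{equation}
n\cdot(k+p)\,g(r)\quad\mbox{is a positive-definite kernel.}
\label{null}
\end{equation}

\subsect{(iii) Positivity determines the form factor}

Label the momenta by $u\in\mathbb R$ and $\vv y\in\mathbb R^2$, where
$n\cdot k=e^u$ and $(k^1,k^2)=e^u\vv y$. With primes referring to $p$,
\begin{equation}
\begin{split}
n\cdot(k+p)&=2e^{(u+u')/2}\cosh\tfrac12(u-u'),\\
\cosh r&=\cosh(u-u')+\tfrac12e^{u+u'}|\vv y-\vv y'|^2 .
\end{split}
\label{horo}
\end{equation}
Suppose for the moment that
\begin{equation}
\int_0^\infty|g(r)|\sinh r\,dr<\infty .
\label{int}
\end{equation}
Then (\ref{horo}) gives
\[
\int g\,d^2y=2\pi e^{-u-u'}\int_{|u-u'|}^\infty g(r)\sinh r\,dr .
\]

Choose finitely many real $u_j$ and complex $c_j$. Apply (\ref{null}) to the
measure which, on each surface $u=u_j$, equals $c_je^{u_j/2}d^2y$ restricted to
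$|\vv y|<L$. Divide by $\pi L^2$ and let $L\to\infty$. Dominated convergence
gives $4\pi\sum_{j,l}c_j^*c_l\,h(u_j-u_l)\ge0$, where
\begin{equation}
h(u)=\cosh\frac u2\int_{|u|}^\infty g(r)\sinh r\,dr .
\label{h}
\end{equation}
By Bochner's theorem, $h(u)=\int e^{i\lambda u}d\tau(\lambda)$ for a finite,
positive, symmetric measure $\tau$.

Since $g$ is continuous and $g(0)=1$,
\[
h(u)=h(0)\,(1+u^2/8)-u^2/2+o(u^2).
\]
Fatou's lemma, applied to $[h(0)-h(u)]/u^2$, shows that $\tau$ has a finite
second moment. So $h$ is twice continuously differentiable, and
$h''(0)=\frac14h(0)-1$. It follows that
\[
\chi=\tfrac14h-h''
\]
is the characteristic function of the symmetric probability measure
$d\mu=(\frac14+\lambda^2)\,d\tau$. Differentiating (\ref{h}) gives
\[
C^2\sinh r\;g(r)=\tfrac12S\,h(r)-C\,h'(r).
\]
The right side vanishes at $r=0$ and has derivative $C\chi(r)$. This is
precisely (\ref{g}).

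It remains to prove (\ref{int}). For $s\ge0$ the kernel
\[
\cosh^{-s}r=(E_kE_p)^{-s}(1-\vv v_k\cdot\vv v_p)^{-s}
\]
is positive definite, since its expansion in powers of $\vv v_k\cdot\vv v_p$
has non-negative coefficients. By Schur's product theorem,
$g^{(s)}=g\cosh^{-s}r$ also satisfies (\ref{null}). It is continuous, with
$g^{(s)}(0)=1$.

Whenever $g^{(s)}$ satisfies (\ref{int}), the argument above shows that it
has the form (\ref{g}). Then (\ref{bound}) gives $|g^{(s)}|\le8e^{-3r/2}$.
Hence $|g^{(s-1/4)}|\le8e^{-5r/4}$, and $g^{(s-1/4)}$ satisfies (\ref{int})
too. We can start at $s=2$ because $|g|\le1$, and eight steps bring us to
$s=0$. We have proved the following.

\result{A}{The admissible rules are exactly the fluxes of the currents
(\ref{streams}). A continuous form factor with $g(0)=1$ makes the density in
(\ref{J}) non-negative for all states if and only if
\begin{equation}
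\chi(r)=\frac1{\cosh(r/2)}\,\frac{d}{dr}\Big[\sinh r\,\cosh^2(r/2)\,g(r)\Big]
\label{test}
\end{equation}
exists and, extended evenly, is the characteristic function of a probability
measure $\mu$. The rule and the symmetric measure $\mu$ determine each other.}

Every rule is therefore a unique mixture of extreme rules, for which $\mu$ is
concentrated at $\pm\lambda$. Putting $\chi(s)=\cos\lambda s$ in (\ref{g})
gives their form factors,
\begin{equation}
g_\lambda(r)=\frac{\cos\lambda r+2\lambda\coth(r/2)\sin\lambda r}
{(1+4\lambda^2)\cosh^3(r/2)},\qquad\lambda\ge0 .
\label{extreme}
\end{equation}

\sect{5. Broad and narrow wave-packets}

Expanding (\ref{g}) gives $g=1-\frac12\kappa r^2+o(r^2)$, where
\[
\kappa=\frac34+\frac13\int\lambda^2d\mu ,
\]
provided that this is finite. In that case $\eta_k$ is continuously
differentiable in norm. The rapidity $r$ is the geodesic distance on the mass
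shell for the line element $dr^2=|d\vv k|^2-(\vv v\cdot d\vv k)^2$. Since $K$
is real and $\|\eta_k-\eta_p\|^2=2-2K$, equation (\ref{K}) gives
\begin{equation}
(\eta,d\eta)=0,\qquad
\|d\eta\|^2=\kappa\,dr^2-\tfrac14(1-v^2)(\vv v\cdot d\vv k)^2 .
\label{metric}
\end{equation}
Integration along a geodesic gives
\begin{equation}
\|\eta_k-\eta_p\|\le\sqrt\kappa\;r .
\label{lip}
\end{equation}

\subsect{(i) A broad wave-packet}

Choose a reference momentum $\bar k=\bar\gamma(1,\bar{\vv v})$ on the mass
shell, and measure $r$ from it. Let $a(k)=K(\bar k,k)$. Then $|a|\le1$, and
$1-a\le\frac12\kappa r^2$ by (\ref{lip}). We shall repeatedly use
\begin{equation}
\int\big||f_1|^2-|f_2|^2\big|\le\|f_1-f_2\|\,\|f_1+f_2\| .
\label{cs}
\end{equation}

Resolving $\eta_k$ parallel and perpendicular to $\eta_{\bar k}$ gives
$\rho=|\F[a\varphi]|^2+\rho_\perp$. Here $\rho_\perp\ge0$ has integral
$\av{1-a^2}\le\kappa\av{r^2}$. By (\ref{cs}), the integral of
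$\big||\F[a\varphi]|^2-\rho_{\rm NW}\big|$ is at most
$2\|(1-a)\varphi\|\le\kappa\av{r^4}^{1/2}$. Together these give
$\int|\rho-\rho_{\rm NW}|\,d^3x\le2\kappa\av{r^4}^{1/2}$.

Next let $\hat\psi$ be $\psi$ rescaled so that $\int|\hat\psi|^2d^3x=1$. For
unit vectors with real inner product, the right side of (\ref{cs}) is twice
the distance from $f_1$ to the line through $f_2$. For $f_1=\F[\varphi]$ and
$f_2=\hat\psi$, this distance is at most
$\|(1-\sqrt{\bar\gamma/E})\varphi\|$.

Lastly, $\vv j-\bar{\vv v}\rho=(\Psi,(\vv n-\bar{\vv v})\Psi)$. By (\ref{K}),
this expression vanishes when $\Psi$ is replaced by
$\Psi_0=\eta_{\bar k}\F[\varphi]$. We apply (\ref{cs}) to $\Psi$ and $\Psi_0$,
using $|\vv n-\bar{\vv v}|\le2$ and
$\int\|\Psi-\Psi_0\|^2d^3x\le\kappa\av{r^2}$.

\result{B}{For an admissible rule with finite $\kappa$, and for every state
and every time,
\begin{align*}
\int\big|\rho-\hat\psi^*\hat\psi\big|\,d^3x&\le
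2\big\langle(1-\sqrt{\bar\gamma/E})^2\big\rangle^{1/2}+2\kappa\av{r^4}^{1/2},\\
\int|\vv j-\bar{\vv v}\rho|\,d^3x&\le4\sqrt{\kappa\av{r^2}} .
\end{align*}}

The broad-packet expressions of~\cite{bussey} are thus the common limit of all
these rules. The spreading of the packet need not be neglected.

\subsect{(ii) The smallest width}

Let $(\Delta x)^2$ be the variance of $\rho$ and $(\Delta p)^2$ that of the
momentum, each summed over the three axes. We may take $t=0$. The second
moment of $\rho$ about a point $\vv x_0$ is
$\|(i\nabla_k-\vv x_0)(\varphi\eta)\|^2$.

If $\kappa$ is finite, $\nabla\eta$ is bounded. Then $\varphi\eta$ has a
square-integrable gradient exactly when $\varphi=(\eta,\varphi\eta)$ does. The
cross terms vanish by (\ref{metric}), and summing that equation over the axes
gives
\begin{equation}
(\Delta x)^2=(\Delta x)^2_{\rm NW}+2\kappa+
\big\langle(1-v^2)(\kappa-\tfrac14v^2)\big\rangle .
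\label{var}
\end{equation}

If $\kappa$ is infinite, so is $\Delta x$. For otherwise almost every
component of $\varphi\eta$, and hence $\varphi$, would have a locally
square-integrable gradient. Then
$\varphi\nabla\eta=\nabla(\varphi\eta)-\eta\nabla\varphi$ would be locally
square-integrable, which requires $\int\lambda^2d\mu<\infty$.

In (\ref{var}) we have $\kappa\ge\frac34$, so the last term is strictly
positive. Heisenberg's inequality gives
$(\Delta x)_{\rm NW}\,\Delta p\ge\frac32$, with equality for an isotropic
Gaussian $\varphi$. If the mean momentum of this Gaussian tends to infinity at
fixed width, the last term of (\ref{var}) tends to zero. Restoring units, we
obtain the following.

\result{C}{For every admissible rule and every state,
\[
(\Delta x)^2>\frac{9\hbar^2}{4(\Delta p)^2}+\frac32\Big(\frac{\hbar}{mc}\Big)^2 .
\]
For the rule with form factor $g_0$, and for no other, the right side is the
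infimum of $(\Delta x)^2$ at each value of $\Delta p$.}

De Rosa and Moretti~\cite{dm} had already found that Heisenberg's inequality
is modified for the currents (\ref{J}). What is added here is the optimal
bound over all states and all rules.

\subsect{(iii) Confinement to a bounded region}

Consider first a regular state and a light ray $x_0+sn$. By covariance we may
take $x_0=0$ and $n=(1,0,0,1)$. Use the variables $k^+=n\cdot k$ and
$\vv k_\perp=(k^1,k^2)$, in which $\xi=\sqrt{E/k^+}\,\varphi$ has unit norm.
Integrate (\ref{J}) along the ray with a Gaussian cut-off, and remove the
cut-off by monotone convergence. This sets $k^+=p^+$ and leaves
\[
\int n\cdot J\,ds=\frac1{(2\pi)^2}\int dk^+\!\iint G(|\vv k_\perp-\vv p_\perp|)\,
\xi^*(k^+,\vv k_\perp)\,\xi(k^+,\vv p_\perp)\,d^2k_\perp d^2p_\perp ,
\]
where $G(Q)=g(r)$ with $Q=2\sinh(r/2)$. By (\ref{bound}),
$|G|\le(1+Q^2/4)^{-3/2}$, whose integral over the plane is $8\pi$. Young's
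inequality therefore gives $\int n\cdot J\,ds\le2/\pi$ for every ray.

By Gauss's theorem, the flux through the ball $B_R$ of radius $R$ at $t=0$
equals that through the light cone joining $x_0=(-R,\vv 0)$ to its boundary.
Hence
\begin{equation}
P(B_R)=\int d\Omega_{\vv n}\int_0^Rs^2\;n\cdot J(x_0+sn)\,ds\le8R^2 .
\label{area}
\end{equation}
This extends to all states by continuity.

Large regions need a different argument. Given a bounded $B$ at $t=0$, choose
a smooth $f$ with $0\le f\le1$, equal to 1 on $B$ and supported in some ball
$B_R$. Then $T(B)\le T_f\le1$, where $T_f=\int f\,dT$ has the kernel
\[
\tilde f(\vv q)K(k,p),\qquad \vv q=\vv k-\vv p,\qquad
\tilde f(\vv q)=(2\pi)^{-3}\int f\,e^{-i\vv q\cdot\vv x}d^3x .
\]
We show that $\|T_f\|<1$.

{\it First, 1 is not an eigenvalue}, as is to be expected from~\cite{heg}.
For an eigenvector, $\rho$ would vanish outside $B_R$. For some $\lambda$ and
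some pair of opposite directions $\pm\vv n$, both functions
$\varphi\,\eta(\pm\vv n,\lambda)$ would then be Fourier transforms of compactly
supported functions, and hence entire in $\vv k$. Take a line parallel to
$\vv n$ on which they do not vanish identically, and write
$\vv k\cdot\vv n=M\sinh\theta$, $E=M\cosh\theta$ on it. Their ratio
$e^{(3-2i\lambda)\theta}$ would be a meromorphic function of $\sinh\theta$. It
would then be unchanged under $\theta\to i\pi-\theta$, which is false.

{\it Second, high momenta leave a fixed fraction outside.} Putting $u=u'$ in
(\ref{null}) and (\ref{horo}) shows that $G$ is positive definite on the
plane. It is thus the Fourier transform of a probability measure $\sigma$, and
$\sigma$ is a mixture of the measures $\sigma_\lambda$ belonging to
(\ref{extreme}). If $\sigma$ had bounded support, so would some
$\sigma_\lambda$, and $g_\lambda$ would be entire in $r$. But $g_\lambda$ has a
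triple pole at $r=i\pi$. Hence there are two sets of positive $\sigma$-measure
at a distance greater than $2R$. All discs of radius $R$ therefore have
measure at most some $\beta<1$.

Now $4\sinh^2(r/2)=\vv q^2-(E_k-E_p)^2$. If $\vv k$ and $\vv p$ stay within a
fixed distance $L$ of $\vv k_0$, it follows that
\begin{equation}
K(k,p)-G(|\vv q_\perp|)\to0\quad\mbox{uniformly as }|\vv k_0|\to\infty ,
\label{limit}
\end{equation}
where $\vv q_\perp$ is the part of $\vv q$ perpendicular to $\vv k_0$. The
kernel $\tilde f(\vv q)G(|\vv q_\perp|)$ multiplies $\F[\varphi]$ by the
convolution of $f$ with $\sigma$ in the perpendicular plane. This convolution
is at most $\beta$.

{\it Third, we join these estimates}, using a standard localisation
device~\cite[sec.~3.1]{cfks}. Take a smooth, real, even $w$ supported in the
unit ball, with $\int w^2=1$. Let $w_{\vv k_0}$ denote multiplication by
$L^{-3/2}w((\vv k-\vv k_0)/L)$. The operator
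\[
T'=\int w_{\vv k_0}T_f\,w_{\vv k_0}\,d^3k_0
\]
has the kernel of $T_f$ multiplied by $(w*w)(\vv q/L)$. Fix $\epsilon>0$ with
$\beta+2\epsilon<1$. Since $|K|\le1$, we can choose $L$ so large that
\[
\|T_f-T'\|\le\int|\tilde f(\vv q)|\,\big|1-(w*w)(\vv q/L)\big|\,d^3q\le\epsilon .
\]
By (\ref{limit}),
$w_{\vv k_0}T_fw_{\vv k_0}\le(\beta+\epsilon)w_{\vv k_0}^2$ for all sufficiently
large $|\vv k_0|$. These values contribute at most $\beta+\epsilon$ to $T'$.
The others contribute a bounded kernel of bounded support, which is a compact
operator $Z$. Thus $T_f\le\beta+2\epsilon+Z$.

If $\|T_f\|$ were 1, then, since 1 is not an eigenvalue, there would be
states tending weakly to zero on which the expectation of $T_f$ tends to 1.
The expectation of $Z$ tends to zero on such a sequence, and we have a
contradiction.

\result{D}{For every admissible rule and every bounded region $B$, the
supremum of $P(B)$ over all states is strictly less than 1. For a ball of
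radius $R$, $P(B_R)\le8(mcR/\hbar)^2$. In particular, no admissible rule is
separated.}

The power $R^2$ cannot be improved. For $g_0$ one has
$d\sigma=(2/\pi)e^{-2|\vv b|}d^2b$. Take regular states with $\rho_{\rm NW}$
increasingly concentrated at the origin, and translate each to high momentum.
By (\ref{limit}), $P(B_R)$ then approaches the $\sigma$-measure of the centred
disc of radius $R$, which is
\begin{equation}
1-(1+2R)e^{-2R}=2R^2+O(R^3).
\label{lower}
\end{equation}

\sect{6. Discussion}

Result A contains the earlier three-dimensional results on $g$ quoted in
section 2. Castrigiano's bound is the statement (\ref{bound}), and his maximal
form factor, written $g_{3/2}$ in~\cite{cas}, is our $g_0$. For the family
(\ref{family}), the test (\ref{test}) gives
\[
\chi=\frac1{1+\nu}\Big(1-4\frac{d^2}{dr^2}\Big)\cosh^{-\nu}(r/2).
\]
This is a characteristic function, because $\cosh^{-\nu}(r/2)$ has a
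non-negative Fourier transform. The other extreme form factors $g_\lambda$
change sign infinitely often, so they are not mixtures of that family.

Several ingredients are familiar from other settings. The powers of
$n\cdot k$ are the plane waves of hyperbolic space, and the integral in
(\ref{h}) is its Abel transform~\cite{helgason}. The functions
$\cosh(r/2)\,g_\lambda$ occur as spinor spherical functions on that
space~\cite{camporesi}. The function $g_0$ is also the ground-state form
factor of Majorana's infinite-component equation~\cite{majorana}.

Two points raised in~\cite{bussey} can now be made precise. The current
cannot be discarded, since section 4(i) reconstructs it from the position
probabilities in different frames. The emphasis on an approximate rest frame,
on the other hand, is justified as a condition for using $\psi^*\psi$, and a
sharp energy alone is not enough. Two plane waves with equal amplitudes and
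opposite momenta have a single Lorentz factor $\gamma=\cosh(r/2)$. Their
fringes in $\psi^*\psi$ have unit visibility, whereas (\ref{K}) and
(\ref{bound}) allow at most $\gamma^{-3}$.

The results have definite limits. They concern one free particle, and they do
not say which $\mu$, if any, describes a given detector. They do not cover
rules that give up (b) or (c), such as those of~\cite{terno,moretti}. We have
also not determined the exact supremum of $P(B_R)$, which for $g_0$ lies
between (\ref{lower}) and (\ref{area}).

\sect{7. Conclusions}

Positivity, covariance and local conservation fix the position probabilities
of a spinless particle up to one symmetric probability measure on the line.
The resulting formula (\ref{streams}) applies to every positive-energy state,
whatever its spread of energy. When that measure has finite variance, the
density approaches $\psi^*\psi$ for broad packets, with a controlled error.

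The same three requirements limit how well the particle can be localised. Its
root-mean-square width always exceeds $\sqrt{3/2}\;\hbar/mc$. Unlike the Dirac
electron, it cannot be confined to any bounded region with probability
arbitrarily close to one.

\end{document}
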